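\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\title[Monochromatic progressions, products and sums]{Monochromatic progressions, products and sums in the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite coloring of the rationals admits a monochromatic set $\{y,\ xy^j+P(y): 0\leq j\leq k,\ P\in\mathcal P\}$ with $x,y\neq0$, for any $k$ and any finite set $\mathcal P$ of polynomials vanishing at $0$. This answers two questions of Bowen and Sabok, and the same statement is false in the naturals. We obtain it from a theorem in any number of variables, valid in every infinite field, which also extends Alweiss's theorem on finite sums and products to sums of products of sums.
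\end{abstract}

\maketitle

\section{Introduction}

By Brauer's refinement \cite{brauer} of the van der Waerden theorem, every finite coloring of the naturals admits a monochromatic set $\{y,x,x+y,\ldots,x+ky\}$. Restricting the coloring to the powers of $2$, one also finds a monochromatic set $\{y,x,xy,\ldots,xy^k\}$. For $k=1$, whether the same $x$ and $y$ can serve in both statements is the first case of Hindman's problem on sums and products \cite{hindman}. Bowen and Sabok \cite{bs} solved this case in the rationals: every finite coloring of $\Q$ admits a monochromatic set $\{x,y,xy,x+y\}$ with $x,y\neq0$. We show that in $\Q$ the two progressions can be combined for every $k$, in the following strong form.

\begin{theorem}\label{main.two}
Let $k\in\N$ and let $\mathcal P\subseteq\Q[t]$ be a finite set of polynomials with zero constant term. For every finite coloring of $\Q$ there are nonzero $x,y\in\Q$ such that the set
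$$\{y\}\cup\{xy^j+P(y):0\leq j\leq k,\ P\in\mathcal P\}$$
is monochromatic. In particular, there is a monochromatic set of the form $\{x,\ y,\ x+y,\ldots,x+ky,\ xy,\ldots,xy^k\}$.
\end{theorem}

Bowen and Sabok asked whether the patterns $\{x,y,xy,x+P(y):P\in\mathcal P\}$ and $\{xy,xy^2,x+y\}$ occur in every finite coloring of $\Q$ \cite[Questions 6.1 and 6.2]{bs}. Theorem \ref{main.two} answers both questions affirmatively, the first under the usual convention that the polynomials vanish at $0$.

In Theorem \ref{general} we prove a more general result in any number of variables. Here is a second special case of it.

\begin{theorem}\label{main.many}
For every $n\in\N$ and every finite coloring of $\Q$ there are distinct nonzero $x_1,\ldots,x_n\in\Q$ such that all the numbers
$$\sum_{s=1}^{m}\ \prod_{t=1}^{m_s}\ \sum_{i\in I_{s,t}}x_i$$
have the same color, where $m,m_1,\ldots,m_m\geq1$ and the $I_{s,t}$ are pairwise disjoint nonempty subsets of $[n]=\{1,\ldots,n\}$.
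\end{theorem}

Much has been proved about sums and products in the last decade. Green and Sanders \cite{gs} found $\{x,y,xy,x+y\}$ in colorings of large prime fields, and Moreira \cite{moreira} found $\{x,xy,x+P(y):P\in\mathcal P\}$ in colorings of $\N$. After \cite{bs}, Alweiss \cite{alweiss} proved that every finite coloring of $\Q$ admits arbitrarily large finite sets whose subset sums and subset products all have one color. Hunter \cite{hunter} gave an exposition of that proof and outlined an extension to sums of disjoint products, which is the case of Theorem \ref{main.many} where the $I_{s,t}$ are singletons. Patterns with a single power $xy^s$ and without the term $y$ were obtained by Xiao \cite{xiao} in $\Q$; for $\N$ see Richter and Tsinas \cite{rt} and the references there. To our knowledge, even the triple $\{xy,xy^2,x+y\}$ had remained open.

The theorems of \cite{bs} and \cite{alweiss} pass by compactness to fields of large characteristic. Our proof works in every infinite field, so only the size of the field matters.

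\begin{cor}\label{fields}
Let $r,k,n\in\N$ and let $\mathcal P\subseteq\Z[t]$ be a finite set of polynomials with zero constant term. There is $M$ such that the conclusions of Theorems \ref{main.two} and \ref{main.many} hold for every $r$-coloring of every field with at least $M$ elements.
\end{cor}

A recent preprint of OpenAI \cite{openai} proves Hindman's conjecture on finite sums and products in $\N$. We neither use nor reprove that result. Our patterns are larger than the ones treated there, and they cannot in general be found in the naturals.

\begin{prop}\label{naturals}
There is an $8$-coloring of $\N$ with no monochromatic set of the form $\{x+y,x+2y,xy,xy^2\}$, where $x,y\in\N$.
\end{prop}

The proof of Theorem \ref{general} has two parts. In the first, we arrange that the color of an expression depends only on its leading monomial. The basic move is due to Alweiss \cite{alweiss}: apply the polynomial van der Waerden theorem, shift the largest variable, and rescale so that the monomial under consideration is unchanged. Following Hunter \cite{hunter}, we dilate all smaller variables by a common factor. Treating the terms in order of decreasing degree lets us do this with no restriction on the exponents, and a second argument of the same type removes sums that occur inside products. In the second part we make the leading monomials monochromatic. Here we add one variable at a time by means of the Hales--Jewett theorem, much as in the usual proofs of Deuber's theorem \cite{deuber}. During the induction we keep track of minimal left ideals instead of colors, an idea suggested by the localization of thick sets in \cite[Section 3]{bs}.

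\section{Generic ultrafilters and a polynomial version of the van der Waerden theorem}

Throughout the paper $K$ is an infinite field and $K^*$ is its multiplicative group. All colorings are finite.

For a discrete abelian group $S$, written multiplicatively, $\beta S$ denotes the compact space of ultrafilters on $S$. It is a right topological semigroup, where $A\in p\cdot p'$ if and only if $\{s:s^{-1}A\in p'\}\in p$. We use the following standard facts; see \cite[Chapters 1, 2 and 4]{hs}.

\begin{itemize}
\item[(F1)] A nonempty closed subset of $\beta S$ which is invariant under multiplication by the elements of $S$ is a left ideal.
\item[(F2)] Every left ideal of $\beta S$ contains a minimal left ideal. A minimal left ideal $L$ is closed, contains an idempotent, and equals $\beta S\cdot w$ for each $w\in L$.
\item[(F3)] Every right ideal of a compact Hausdorff right topological semigroup contains an idempotent.
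\item[(F4)] The map $\beta S\to\beta S'$ induced by a homomorphism $S\to S'$ is a homomorphism.
\end{itemize}

\begin{definition}
\mbox{}
\begin{itemize}
\item An ultrafilter on $(K^*)^m$ is \textbf{generic} if it contains $\{c:f(c)\neq0\}$ for every nonzero polynomial $f\in K[z_1,\ldots,z_m]$. We write $U_m$ for the set of generic ultrafilters.
\item A \textbf{dominant map} is a tuple $\varphi=(\varphi_1,\ldots,\varphi_l)$ of algebraically independent elements of $K(z_1,\ldots,z_m)$.
\end{itemize}
\end{definition}

The set $U_m$ is closed, and it is nonempty because $K$ is infinite. If $p\in U_m$ and $p'\in U_{m'}$, then
$$p\otimes p'=\big\{E:\{c:\{c':(c,c')\in E\}\in p'\}\in p\big\}$$
belongs to $U_{m+m'}$, since for a nonzero polynomial $f$ the set of $c$ for which $f(c,\cdot)$ is a nonzero polynomial belongs to $p$.

Let $p\in U_m$. A nonzero rational function $f$ is defined and nonzero on a member of $p$, so it has an image ultrafilter $f(p)\in\beta K^*$. Likewise a dominant map $\varphi$ with $l$ coordinates gives $\varphi(p)\in U_l$. Both depend continuously on $p$, and $f(\varphi(p))=(f\circ\varphi)(p)$. A set $X\subseteq U_m$ is \textbf{invariant} under $\varphi$ if $\varphi(X)\subseteq X$. We write
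$$f\sim_p f'\quad\mbox{if}\quad f(p)=f'(p).$$
This is a closed condition on $p$, and it implies $cf\sim_p cf'$ for every $c\in K^*$. Given a coloring $\chi$ of $K^*$, let $\chi_p(f)$ be the color whose class belongs to $f(p)$. Thus $f\sim_pf'$ if and only if $\chi_p(f)=\chi_p(f')$ for every $\chi$.

\begin{lemma}\label{compact}
Let $X\subseteq U_m$ be closed and let $E$ be a set of pairs of nonzero rational functions. Suppose that for every coloring $\chi$ of $K^*$ and every finite $E_0\subseteq E$ there is $p\in X$ with $\chi_p(f)=\chi_p(f')$ for all $(f,f')\in E_0$. Then there is $p\in X$ with $f\sim_pf'$ for all $(f,f')\in E$.
\end{lemma}

\begin{proof}
For given $\chi$ and $E_0$ the set of suitable $p$ is closed. These sets have the finite intersection property, as finitely many colorings have a common refinement.
\end{proof}

Our combinatorial input is the polynomial Hales--Jewett theorem, which we state in the form given by Walters \cite{walters}. The case $d=1$ is the Hales--Jewett theorem.

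\begin{theorem}[Bergelson, Leibman \cite{bl}]\label{phj}
For every finite set $A$ and all $r,d\in\N$ there is $N$ with the following property. For every $r$-coloring of $A^{[N]}\times A^{[N]^2}\times\ldots\times A^{[N]^d}$ there are a point $\omega$ and a nonempty $\alpha\subseteq[N]$ such that the points $\omega(c_1,\ldots,c_d)$, for $c_1,\ldots,c_d\in A$, all have the same color. Here $\omega(c_1,\ldots,c_d)$ is obtained from $\omega$ by writing $c_e$ in all the coordinates in $\alpha^e$, for each $e\leq d$.
\end{theorem}

It has the following well-known consequence.

\begin{cor}\label{pvdw}
Let $W$ be a vector space over $K$ and let $P_1,\ldots,P_l:K\to W$ be maps of the form $P_s(t)=\sum_{e=1}^dt^ec_{s,e}$ with $c_{s,e}\in W$. For every coloring of $W$ there are $w\in W$ and $t\in K^*$ such that $w,w+P_1(t),\ldots,w+P_l(t)$ have the same color.
\end{cor}

\begin{proof}
Let $A$ consist of $0$ and all the $c_{s,e}$, and take $N$ from Theorem \ref{phj}. As $K$ is infinite, there are $t_1,\ldots,t_N\in K$ all of whose nonempty subset sums are nonzero. Give a point $\omega$ the color of the vector
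$$\sum_{e\leq d}\ \sum_{i\in[N]^e}t_{i_1}\cdots t_{i_e}\,\omega_i.$$
For $\omega$ and $\alpha$ as in Theorem \ref{phj}, the vector attached to $\omega(c_1,\ldots,c_d)$ is $w+\sum_et^ec_e$, where $t=\sum_{i\in\alpha}t_i$ and $w$ is the vector attached to $\omega(0,\ldots,0)$.
\end{proof}

\section{Removing lower order terms in finite colorings}\label{sec:remove}

In this section $z=(z_1,\ldots,z_m)$ is a tuple of variables and $x$ is one more variable. For $p\in U_{m+1}$ the coordinates are $(z,x)$, so that $z(p)\in U_m$ is the projection of $p$.

\begin{definition}
\mbox{}
\begin{itemize}
\item A rational function is \textbf{homogeneous of degree} $d\in\Z$ if it is a quotient $f/f'$ of nonzero homogeneous polynomials with $\deg f-\deg f'=d$. Together with $0$, such functions of the first $m$ variables form a vector space $H_m^d$ over $K$.
\item We write $R_m=\bigoplus_{d\geq1}H_m^d$. In particular $H^1_0=R_0=\{0\}$.
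\end{itemize}
\end{definition}

Note that $R_m$ contains all polynomials with zero constant term. The next lemma says that such terms can be added to $xg$ without changing its color. When $g$ is a product of distinct variables, statements of this kind underlie the arguments in \cite{alweiss,hunter}.

\begin{lemma}\label{sums}
Let $Z\subseteq U_m$ be nonempty, closed and invariant under the dilations $z\mapsto tz$, $t\in K^*$. There is $p\in U_{m+1}$ such that $z(p)\in Z$ and
\begin{equation}\label{eq.sums}
xg+q\sim_pxg
\end{equation}
for every homogeneous $g\in K(z)\setminus\{0\}$ and every $q\in R_m$.
\end{lemma}

\begin{proof}
By compactness it is enough to fix $D\in\N$ and to consider only $g$ with $|\deg g|\leq D$. For an integer $d\leq D+1$ let $X_d$ be the closed set of those $p\in U_{m+1}$ with $z(p)\in Z$ which satisfy (\ref{eq.sums}) whenever $d\leq\deg g\leq D$. The set $X_{D+1}$ contains $p\otimes p'$ for any $p\in Z$ and $p'\in U_1$. We assume that $X_{d+1}$ is nonempty and show that so is $X_d$.

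Put $W=\bigoplus_{e>-d}H_m^e$. For $t\in K^*$ and $w\in W$ consider the dominant map
$$\sigma_{t,w}(z,x)=\big(tz,\ t^{-d}(x+w(z))\big).$$
If $g$ is homogeneous of degree $e\geq d$ and $q\in R_m$, then
\begin{equation}\label{eq.move}
(xg+q)\circ\sigma_{t,w}=t^{e-d}(xg+q'),\quad\mbox{where }q'=wg+t^{d-e}q(tz).
\end{equation}
Every homogeneous component of $wg$ has degree greater than $e-d\geq0$, so $q'\in R_m$. Hence, if $p\in X_{d+1}$ and $d<e\leq D$, then
$$(xg+q)\circ\sigma_{t,w}\ \sim_p\ t^{e-d}xg\ \sim_p\ (xg)\circ\sigma_{t,w}.$$
Since $Z$ is invariant under dilations, it follows that $X_{d+1}$ is invariant under every $\sigma_{t,w}$.

Now fix $p\in X_{d+1}$, a coloring $\chi$ of $K^*$, and finitely many pairs $(g_s,q_s)$ with $g_s$ homogeneous of degree $d$ and $q_s\in R_m$. Color $w\in W$ by the tuple $\big(\chi_p((x+w)g_s)\big)_s$. If $q_{s,e}$ is the component of $q_s$ of degree $e$, then
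$$P_s(t)=\frac{q_s(tz)}{g_s(z)}=\sum_{e\geq1}t^e\,\frac{q_{s,e}}{g_s}$$
has its coefficients in $W$. Take $w$ and $t$ from Corollary \ref{pvdw} and put $p'=\sigma_{t,w}(p)\in X_{d+1}$. By (\ref{eq.move}) with $e=d$, for each $s$ we have
$$\chi_{p'}(xg_s+q_s)=\chi_p\big((x+w+P_s(t))g_s\big)=\chi_p\big((x+w)g_s\big)=\chi_{p'}(xg_s).$$
Lemma \ref{compact}, applied to $X_{d+1}$, shows that $X_d$ is nonempty.
\end{proof}

Next we simplify the factor $g$. For this, suppose that the list $z_1,\ldots,z_m$ is divided into consecutive \textbf{blocks}. A rational function is \textbf{multihomogeneous} if it is a quotient of two nonzero polynomials, each homogeneous in every block separately. Such a function has a degree in every block, and it is in particular homogeneous.

\begin{definition}\label{def.shear}
Let $V_i$ be the vector space consisting of $0$ and of the multihomogeneous functions of $z_1,\ldots,z_{i-1}$ which have degree $1$ in the block of $z_i$ and degree $0$ in all other blocks.
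\begin{itemize}
\item A \textbf{triangular map} is a map $\gamma=(\lambda_iz_i+v_i)_{i\leq m}$ with $\lambda_i\in K^*$ and $v_i\in V_i$.
\item A \textbf{sheared monomial} is a function $(z+u)^a=\prod_{i\leq m}(z_i+u_i)^{a_i}$ with $a\in\Z^m$ and $u_i\in V_i$. Its \textbf{underlying monomial} is $z^a=\prod_{i\leq m}z_i^{a_i}$.
\end{itemize}
When no blocks are specified there is just one block, and then $V_i=H^1_{i-1}$.
\end{definition}

Triangular maps are dominant and include the dilations. Composition with a triangular map sends each field $K(z_1,\ldots,z_i)$ into itself. It also preserves homogeneity, multihomogeneity and all degrees, because the $i$-th coordinate has the same degrees as $z_i$. In particular, triangular maps are closed under composition, and for $\gamma$ as above
\begin{equation}\label{eq.shear}
(z+u)^a\circ\gamma=\lambda^a(z+u')^a,\quad\mbox{where }u_i'=\frac{v_i+u_i\circ\gamma}{\lambda_i}\in V_i.
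\end{equation}

The following lemma is a relative of Bergelson's theorem \cite{bergelson} on the patterns $\{b(a+id)^j:0\leq i,j\leq k\}$.

\begin{lemma}\label{products}
Let $X\subseteq U_{m+1}$ be nonempty, closed and invariant under all maps $(z,x)\mapsto(\gamma(z),cx)$ with $\gamma$ triangular and $c\in K^*$. There is $p\in X$ such that
$$x(z+u)^a\sim_pxz^a$$
for every sheared monomial $(z+u)^a$.
\end{lemma}

\begin{proof}
By Zorn's lemma we may assume that $X$ is minimal among the nonempty closed sets invariant under these maps. We show that then every $p\in X$ works. Fix $a\in\Z^m$, and for $1\leq i\leq m+1$ put
$$X_i=\{p\in X: x(z+u)^a\sim_px(z+\bar u)^a\mbox{ whenever }u_j=\bar u_j\mbox{ for all }j<i\}.$$
Each $X_i$ is closed. It is also invariant, since for fixed $\gamma$ the function $u_j'$ in (\ref{eq.shear}) depends only on $u_j$. So $X_i$ is either empty or equal to $X$. Clearly $X_{m+1}=X$, and our goal is $X_1=X$. It is thus enough to assume that $X_{i+1}=X$ and show that $X_i$ is nonempty.

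Let $B$ be the set of functions of the form $\prod_{j<i}(z_j+u_j)^{a_j}\prod_{j>i}z_j^{a_j}$ with $u_j\in V_j$. As $X_{i+1}=X$, in the definition of $X_i$ we may replace $u_j$ and $\bar u_j$ by $0$ for all $j>i$. Hence $p\in X$ belongs to $X_i$ provided that
\begin{equation}\label{eq.onefactor}
xb(z_i+v)^{a_i}\sim_pxbz_i^{a_i}\quad\mbox{for all }b\in B\mbox{ and }v\in V_i.
\end{equation}

Fix $p\in X$, a coloring $\chi$ of $K^*$ and finitely many pairs $(b_s,v_s)\in B\times V_i$. Color $w\in V_i$ by the tuple $\big(\chi_p(xb_s(z_i+w)^{a_i})\big)_s$. By Corollary \ref{pvdw} there are $w\in V_i$ and $t\in K^*$ such that each $w+tv_s$ has the color of $w$. Let $\sigma$ be the map which replaces $z_i$ by $(z_i+w)/t$, replaces $x$ by $t^{a_i}x$, and fixes the other variables. Then $p'=\sigma(p)\in X$. Neither $b_s$ nor $v_s$ involves $z_i$ or $x$, so
\begin{align*}
\chi_{p'}\big(xb_s(z_i+v_s)^{a_i}\big)&=\chi_p\big(xb_s(z_i+w+tv_s)^{a_i}\big)\\
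&=\chi_p\big(xb_s(z_i+w)^{a_i}\big)=\chi_{p'}\big(xb_sz_i^{a_i}\big).
\end{align*}
By Lemma \ref{compact} some element of $X$ satisfies (\ref{eq.onefactor}).
\end{proof}

The last lemma of this section plays the role that the lemma on products of subsets of thick sets \cite[Lemma 3.2]{bs} plays for Bowen and Sabok. Suppose that $m=nN$ and that $z$ consists of $N$ blocks $z^{(1)},\ldots,z^{(N)}$ of length $n$. For nonempty $\alpha\subseteq[N]$ define the dominant map
$$\pi_\alpha=(\pi_{\alpha,1},\ldots,\pi_{\alpha,n}),\qquad\pi_{\alpha,j}=\prod_{l\in\alpha}z^{(l)}_j.$$

\begin{lemma}\label{tensor}
Let $Z\subseteq U_n$ be nonempty, closed and invariant under triangular maps (for one block). There is a nonempty closed $Z'\subseteq U_{nN}$, invariant under triangular maps (for the $N$ blocks above), such that $\pi_\alpha(Z')\subseteq Z$ for every nonempty $\alpha\subseteq[N]$.
\end{lemma}

\begin{proof}
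Let $Z'$ be the set of $p'\in U_{nN}$ such that $(\pi_\alpha\circ\gamma)(p')\in Z$ for all $\alpha$ and all triangular $\gamma$. We only have to show that $Z'$ is nonempty. Take $p\in Z$ and let $p'=p\otimes\ldots\otimes p$, with $N$ factors.

Fix $\alpha$ and $\gamma$, and write $\varphi=\pi_\alpha\circ\gamma$ and $l=\max\alpha$. Then $\varphi$ involves only the first $l$ blocks, and its $j$-th coordinate has the form $b_j(\lambda_jz_j^{(l)}+v_j)$. Here $\lambda_j\in K^*$, the factor $b_j$ is a nonzero function of the first $l-1$ blocks, and $v_j$ is either zero or a multihomogeneous function of the variables preceding $z^{(l)}_j$ which has degree $1$ in $z^{(l)}$. Substitute constants $c\in(K^*)^{n(l-1)}$ for the first $l-1$ blocks. If $c$ lies outside the zero set of a suitable nonzero polynomial, then all $b_j(c)$ are defined and nonzero, and the denominators of the $v_j$ do not vanish identically. For such $c$ the resulting map $\varphi_c$ is a triangular map in the variables $z^{(l)}$, and so $\varphi_c(p)\in Z$. (For $l=1$ there is nothing to substitute.)

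Suppose that $E\subseteq(K^*)^n$ belongs to every ultrafilter in $Z$. Then $E\in\varphi_c(p)$ for all $c$ as above. The tensor product of $l-1$ copies of $p$ is generic, so it contains the set of these $c$, and therefore $E\in\varphi(p')$. As $Z$ is closed, this gives $\varphi(p')\in Z$. Thus $p'\in Z'$.
\end{proof}

\section{Finding the patterns $xg+q$}

\subsection{A special case}
If the color of $y$ is ignored, then Theorem \ref{main.two} follows quickly from Lemma \ref{sums}. We give this argument first, although it is not needed later, since it already produces the pattern $\{xy,xy^2,x+y\}$.

\begin{claim}
Let $k$ and $\mathcal P$ be as in Theorem \ref{main.two}. For every coloring $\chi$ of $\Q$ there are nonzero $x,y$ such that $\{xy^j+P(y):0\leq j\leq k,\ P\in\mathcal P\}$ is monochromatic.
\end{claim}

\begin{proof}
Take $p\in U_2$ from Lemma \ref{sums} with $K=\Q$, $m=1$ and $Z=U_1$. By the van der Waerden theorem there are $a,d\in\N$ such that $\chi_p(xz^{a+jd})$ is the same for all $0\leq j\leq k$. Put $x'=xz^a$ and $y'=z^d$. By (\ref{eq.sums}),
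$$x'(y')^j+P(y')=xz^{a+jd}+P(z^d)\sim_pxz^{a+jd}.$$
So the set of points $(z,x)$ at which $x'$ and $y'$ have the required property belongs to $p$, and in particular it is nonempty.
\end{proof}

\subsection{The general case}
To control the color of $y$ we need many variables, even for Theorem \ref{main.two}.

\begin{definition}
Let $\F_i\subseteq K(x_1,\ldots,x_i)$ be the set of functions
\begin{equation}\label{eq.adm}
f=x_i\prod_{j<i}(x_j+u_j)^{a_j}+q,
\end{equation}
where $a_j\in\Z$, $\sum_{j<i}a_j\geq0$, $u_j\in H^1_{j-1}$ and $q\in R_{i-1}$. In particular $\F_1=\{x_1\}$. The elements of $\bigcup_i\F_i$ are called \textbf{admissible}. We write $\hat f=x_i\prod_{j<i}x_j^{a_j}\in\F_i$.
\end{definition}

The monomial $\hat f$ is the leading term of $f$ in the lexicographic order with $x_1<x_2<\ldots$, so it does not depend on the representation (\ref{eq.adm}). Here is our main result in full.

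\begin{theorem}\label{general}
Let $K$ be an infinite field and let $F\subseteq K(x_1,\ldots,x_n)$ be a finite set of admissible functions. For every finite coloring of $K$ there is a point of $(K^*)^n$ at which the functions in $F$ are defined and take distinct nonzero values, all of the same color.
\end{theorem}

The inductive step of the proof combines the three lemmas of Section \ref{sec:remove}. In its statement $y=(y_1,\ldots,y_n)$ is a single block and $U_{n+1}$ has coordinates $(y,x)$.

\begin{lemma}\label{extend}
Let $Z\subseteq U_n$ be nonempty, closed and invariant under triangular maps. There is $p\in U_{n+1}$ such that
\begin{itemize}
\item[(i)] $y(p)\in Z$,
\item[(ii)] $x(y+u)^a+q\sim_px$ for every sheared monomial $(y+u)^a$ and every $q\in R_n$,
\item[(iii)] $x(p)$ lies in a minimal left ideal of $\beta K^*$.
\end{itemize}
\end{lemma}

\begin{proof}
We first obtain (i) and (ii) from Lemma \ref{compact}. Fix an $r$-coloring $\chi$ of $K^*$ and a finite set $F_0$ of functions of the form $x(y+u)^a+q$. Let $A\subseteq\Z^n$ consist of $0$ and the exponents $a$ of these functions. Take $N$ from the Hales--Jewett theorem for $A$ and $r$, and take $Z'\subseteq U_{nN}$ from Lemma \ref{tensor}.

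Let $X\subseteq U_{nN+1}$ be the set of all ultrafilters satisfying the conclusion of Lemma \ref{sums} for $Z'$. It is nonempty and closed. A map $(z,x)\mapsto(\gamma(z),cx)$, with $\gamma$ triangular for the $N$ blocks, turns $xg+q$ into $x\cdot c(g\circ\gamma)+q\circ\gamma$, where $c(g\circ\gamma)$ is homogeneous and $q\circ\gamma\in R_{nN}$. As $Z'$ is invariant under $\gamma$, the set $X$ is invariant under this map. So we can choose $\tilde p\in X$ as in Lemma \ref{products}.

Give a word $\omega\in A^N$ the color $\chi_{\tilde p}\big(x\prod_{l\leq N}(z^{(l)})^{\omega_l}\big)$. A monochromatic combinatorial line yields a nonempty $\alpha\subseteq[N]$ and a Laurent monomial $h$ in the blocks outside $\alpha$ such that
\begin{equation}\label{eq.line}
\chi_{\tilde p}(xh\pi_\alpha^a)=\chi_{\tilde p}(xh)\quad\mbox{for all }a\in A.
\end{equation}
The map $\varphi=(\pi_\alpha,xh)$ is dominant. Put $p=\varphi(\tilde p)$. Then $y(p)\in\pi_\alpha(Z')\subseteq Z$.

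Let $f=x(y+u)^a+q\in F_0$. We have $f\circ\varphi=xg+q\circ\pi_\alpha$, where $q\circ\pi_\alpha\in R_{nN}$ and, writing $l=\max\alpha$ and $b_j=\pi_{\alpha,j}/z_j^{(l)}$,
$$g=h\prod_{j\leq n}(\pi_{\alpha,j}+u_j\circ\pi_\alpha)^{a_j}
=\Big(h\prod_{j\leq n}b_j^{a_j}\Big)\prod_{j\leq n}\Big(z_j^{(l)}+\frac{u_j\circ\pi_\alpha}{b_j}\Big)^{a_j}.$$
The first factor on the right is a Laurent monomial in the blocks other than $z^{(l)}$. If $u_j\neq0$, then $u_j\circ\pi_\alpha$ is multihomogeneous of degree $1$ in each block in $\alpha$ and involves no other blocks. Hence $(u_j\circ\pi_\alpha)/b_j$ has degree $1$ in $z^{(l)}$ and degree $0$ in the remaining blocks. It involves only variables preceding $z^{(l)}_j$, because $u_j$ involves only $y_1,\ldots,y_{j-1}$. So $g$ is a sheared monomial for the $N$ blocks, with underlying monomial $h\pi_\alpha^a$. Using in turn (\ref{eq.sums}), the choice of $\tilde p$, and (\ref{eq.line}), we get
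$$\chi_p(f)=\chi_{\tilde p}(xg+q\circ\pi_\alpha)=\chi_{\tilde p}(xg)=\chi_{\tilde p}(xh\pi_\alpha^a)=\chi_{\tilde p}(xh)=\chi_p(x).$$

By Lemma \ref{compact}, the closed set $Y$ of ultrafilters satisfying (i) and (ii) is nonempty. It is invariant under $(y,x)\mapsto(y,cx)$ for $c\in K^*$, since for $p\in Y$
$$cx(y+u)^a+q=c\big(x(y+u)^a+q/c\big)\sim_pcx.$$
By (F1) the set $\{x(p):p\in Y\}$ is a left ideal of $\beta K^*$, and (F2) gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Given minimal left ideals $L_1,\ldots,L_m$ of $\beta K^*$, put
$$Z_m=\{p\in U_m:f(p)=\hat f(p)\in L_i\mbox{ for all }i\leq m\mbox{ and }f\in\F_i\}.$$
This set is closed. We check that it is invariant under a triangular map $\gamma=(\lambda_jx_j+v_j)_{j\leq m}$. Let $f=x_ig+q\in\F_i$ be as in (\ref{eq.adm}) and put $c=\hat f(\lambda_1,\ldots,\lambda_i)\in K^*$. By (\ref{eq.shear}) we have $g\circ\gamma=(c/\lambda_i)g'$ for a sheared monomial $g'$ with the same exponents as $g$. Therefore
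$$f\circ\gamma=c\,(x_ig'+q'),\quad\mbox{where }q'=\frac{v_ig'}{\lambda_i}+\frac{q\circ\gamma}{c}.$$
Since $\deg g'\geq0$, we have $q'\in R_{i-1}$. So $x_ig'+q'$ is an element of $\F_i$ with leading term $\hat f$. For $p\in Z_m$ this gives $f(\gamma(p))=c\cdot\hat f(p)\in L_i$. The same computation applies to $\hat f$ in place of $f$ and gives the same value, so $\gamma(p)\in Z_m$.

\begin{claim}\label{ideals}
There are minimal left ideals $L_1,L_2,\ldots$ such that every $Z_m$ is nonempty.
\end{claim}

\begin{proof}
By (F1) and (F2), $U_1$ contains a minimal left ideal $L_1$, and then $Z_1=L_1$. If $Z_m$ is nonempty, apply Lemma \ref{extend} to $Z=Z_m$, with $y=(x_1,\ldots,x_m)$ and $x=x_{m+1}$. Let $p$ be the resulting ultrafilter and let $L_{m+1}$ be the minimal left ideal containing $x_{m+1}(p)$. For $f\in\F_{m+1}$ we have $f(p)=x_{m+1}(p)=\hat f(p)$ by (ii). Together with (i) this shows that $p\in Z_{m+1}$.
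\end{proof}

Fix these ideals and choose an idempotent $e_i\in L_i$ for each $i$. We pass from ideals to single ultrafilters by an argument familiar from the algebraic proof of the van der Waerden theorem \cite{bfhk}.

\begin{claim}\label{idempotents}
For every $m$ there is $p\in U_m$ such that $f(p)=e_i$ for all $i\leq m$ and $f\in\F_i$.
\end{claim}

\begin{proof}
Let $S=(K^*)^m$. Multiplication by an element of $S$ is a triangular map, so by (F1) the set $Z_m$ is a closed left ideal of $\beta S$. In particular it is a compact right topological semigroup. Let $\varepsilon_i\in\beta S$ be the image of $e_i$ under the embedding of $K^*$ as the $i$-th factor of $S$. Then
$$\varepsilon_m\cdot\varepsilon_{m-1}\cdot\ldots\cdot\varepsilon_1\cdot Z_m$$
is contained in $Z_m$ and is a right ideal of $Z_m$. By (F3) it contains an idempotent $p$.

Let $f\in\F_i$ and put $w=f(p)=\hat f(p)\in L_i$. The monomial $\hat f$ is a homomorphism $S\to K^*$, so by (F4) it induces a homomorphism $\beta S\to\beta K^*$, and $w$ is an idempotent. This homomorphism sends $\varepsilon_j$ to the identity for $j>i$ and sends $\varepsilon_i$ to $e_i$. Hence $w\in e_i\cdot\beta K^*$, which gives $e_i\cdot w=w$. On the other hand $e_i\in L_i=\beta K^*\cdot w$, which gives $e_i\cdot w=e_i$. Thus $w=e_i$.
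\end{proof}

Finally, suppose that $K$ is colored with $r$ colors, and take $p$ from Claim \ref{idempotents} with $m=rn$. By the pigeonhole principle there are $i_1<\ldots<i_n\leq m$ and a color class $C$ such that $C\setminus\{0\}$ belongs to each of $e_{i_1},\ldots,e_{i_n}$. If $f\in\F_j$ with $j\leq n$, then $f(x_{i_1},\ldots,x_{i_j})\in\F_{i_j}$. So the projection $p'\in U_n$ of $p$ to the coordinates $i_1,\ldots,i_n$ satisfies $C\setminus\{0\}\in f(p')$ for all $f\in F$. As $p'$ is generic, any two functions in $F$ take different values on a member of $p'$. Hence the set of points with the required properties belongs to $p'$, and it is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.two}]
The functions $x_1$ and $x_2x_1^j+P(x_1)$, for $0\leq j\leq k$ and $P\in\mathcal P$, are admissible. Apply Theorem \ref{general} and put $y=x_1$ and $x=x_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.many}]
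There are finitely many expressions to consider, and they include $x_1,\ldots,x_n$. By Theorem \ref{general} it suffices to check that each of them is admissible. Let $i$ be the largest index occurring in the expression. The product containing $x_i$ has the form $(x_i+\ell)g$, where $\ell$ is a possibly empty sum of earlier variables and $g$ is a possibly empty product of sums over disjoint subsets of $[i-1]$. Each factor of $g$ equals $x_j+u_j$, where $j$ is its largest index and $u_j\in H^1_{j-1}$, and different factors have different $j$. The expression is therefore $x_ig+q$, where $q$ is the sum of $\ell g$ and the other products. This is of the form (\ref{eq.adm}), as $q$ is a polynomial in $x_1,\ldots,x_{i-1}$ with zero constant term.
\end{proof}

\subsection{Other fields}
We use first-order compactness as in \cite{bs}, with cardinality in place of characteristic.

\begin{proof}[Proof of Corollary \ref{fields}]
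Add $r$ unary predicates to the language of rings. There is a sentence $\tau$ saying that if these predicates partition the field, then the conclusions of Theorems \ref{main.two} and \ref{main.many} hold for the given $k$, $\mathcal P$ and $n$. The two proofs above apply to any infinite field, so $\tau$ follows from the field axioms together with the sentences ``there are at least $M$ elements'', $M\in\N$. Finitely many of these sentences suffice.
\end{proof}

\section{Examples and limitations}

Any finitely many of the patterns in the next three examples can be found together, in one color and with the same variables.

\begin{example}
For $n=3$, Theorem \ref{main.many} covers every expression built by addition and multiplication in which no variable is repeated:
\begin{gather*}
\{x,\ y,\ z,\ x+y,\ x+z,\ y+z,\ xy,\ xz,\ yz,\ x+y+z,\ xyz,\\
x+yz,\ y+xz,\ z+xy,\ x(y+z),\ y(x+z),\ z(x+y)\}.
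\end{gather*}
\end{example}

\begin{example}
Taking $(x_1,x_2,x_3)=(z,y,x)$ in Theorem \ref{general}, we obtain the pattern
$$\{z,\ \ yz^a+bz,\ \ xz^a(y+bz)^c+dy+ez\ :\ 0\leq a,b,c,d,e\leq k\},$$
and we may add to it terms such as $xy/z$, $xz/y$, $x+y^2/z$ and $x+z^2/y$.
\end{example}

\begin{example}
Let $f$ be a nonconstant homogeneous multilinear polynomial with coefficients in $\{0,1\}$, and write $f=x_ig+q$, where $x_i$ is the last variable in $f$. Then $f=(x_i+q/g)g$, so by induction on the degree $f$ is a sheared monomial and is admissible. In particular, there are distinct nonzero $x_1,\ldots,x_n$ which have the same color as all non-leading coefficients of the polynomial $(T+x_1)\cdots(T+x_n)$. For $n=2$ this is the theorem of Bowen and Sabok.
\end{example}

In Theorem \ref{general} the components of $q$ must have positive degree. Degree $0$ is excluded by coloring $s\in\Q$ with the parity of $\lfloor s\rfloor$, which separates $x$ from $x+1$. To see that we cannot allow degree $-1$, color $s$ by $\lfloor s^2\rfloor$ modulo $4$, in the spirit of Kova\v{c}'s coloring without monochromatic rectangles of area $1$ \cite{kovac}. If $x$, $x+y$, $x+1/y$ and $x+y+1/y$ had one color, then
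$$(x+y+1/y)^2-(x+y)^2-(x+1/y)^2+x^2$$
would be at distance less than $2$ from $4\Z$. But this number equals $2$.

We now show that the rationals cannot be replaced by the naturals. Colorings by valuations and last nonzero digits are a standard source of such examples; see for instance \cite{dlmrv}.

\begin{proof}[Proof of Proposition \ref{naturals}]
For $s\in\N$ let $v(s)$ be the exponent of $3$ in $s$ and let $\ell(s)\in\{1,2\}$ be the residue of $s/3^{v(s)}$ modulo $3$. Let $\kappa(s)$ be the residue of $\lfloor\log_{3/2}v(s)\rfloor$ modulo $3$ if $v(s)>0$, and a fourth symbol if $v(s)=0$. Color $s$ by the pair $(\ell(s),\kappa(s))$.

Suppose that $x+y$ and $x+2y$ have the same color, and put $a=v(x)$ and $b=v(y)$. The color of a number determines its residue modulo $3$, so $b\geq1$. If $a>b$, then $\ell(x+y)=\ell(y)\neq\ell(2y)=\ell(x+2y)$. Hence $0\leq a\leq b$, and
$$\frac32\leq\frac{v(xy^2)}{v(xy)}=\frac{a+2b}{a+b}\leq2<\Big(\frac32\Big)^2.$$
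So $\lfloor\log_{3/2}v(xy^2)\rfloor-\lfloor\log_{3/2}v(xy)\rfloor$ is $1$ or $2$, and $xy$ and $xy^2$ have different colors.
\end{proof}

\section{Open problems}

Theorem \ref{main.many} allows three alternating layers of sums and products, and one would like to allow any number. Bowen \cite{bowen} handled, in $\N$, all expressions with one fixed nested bracketing, and raised questions close to the following one in \cite[Section 5]{bowen}.

\begin{question}
Given $n$ and a finite coloring of $\Q$, are there nonzero $x_1,\ldots,x_n$ such that all expressions built from them by addition and multiplication, with no variable repeated, have the same color?
\end{question}

For $n=4$ the only such expressions which are not admissible are the three of the form $x_4(x_i+x_jx_l)$. They escape our argument because Lemma \ref{sums} needs $g$ to be homogeneous.

The coloring in Proposition \ref{naturals} uses both $x+y$ and $x+2y$, so it leaves room for geometric progressions together with a single sum.

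\begin{question}
Does every finite coloring of $\N$ admit a monochromatic set of the form $\{x,y,x+y,xy,xy^2\}$?
\end{question}

Lastly, our proof gives no estimate for the number $M$ in Corollary \ref{fields}, and it would be of interest to find one.

\begin{thebibliography}{DLMRV26}

\bibitem[Alw23]{alweiss} R. Alweiss, \emph{Monochromatic sums and products over $\Q$}, arXiv:2307.08901.

\bibitem[Ber05]{bergelson} V. Bergelson, \emph{Multiplicatively large sets and ergodic Ramsey theory}, Israel J. Math. \textbf{148} (2005), 23--40.

\bibitem[BFHK89]{bfhk} V. Bergelson, H. Furstenberg, N. Hindman and Y. Katznelson, \emph{An algebraic proof of van der Waerden's theorem}, Enseign. Math. \textbf{35} (1989), 209--215.

\bibitem[BL99]{bl} V. Bergelson and A. Leibman, \emph{Set-polynomials and polynomial extension of the Hales--Jewett theorem}, Ann. of Math. \textbf{150} (1999), 33--75.

\bibitem[Bow22]{bowen} M. Bowen, \emph{Composite Ramsey theorems via trees}, arXiv:2210.14311.

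\bibitem[BS24]{bs} M. Bowen and M. Sabok, \emph{Monochromatic products and sums in the rationals}, Forum Math. Pi \textbf{12} (2024), e17. Statement numbers refer to arXiv:2210.12290.

\bibitem[Bra28]{brauer} A. Brauer, \emph{\"Uber Sequenzen von Potenzresten}, Sitzungsber. Preuss. Akad. Wiss. (1928), 9--16.

\bibitem[Deu73]{deuber} W. Deuber, \emph{Partitionen und lineare Gleichungssysteme}, Math. Z. \textbf{133} (1973), 109--123.

\bibitem[DLMRV26]{dlmrv} M. Di Nasso, L. Luperi Baglini, R. Mennuni, M. Ragosta and A. Vegnuti, \emph{Monochromatic sums and quotients in $\N$}, arXiv:2603.03115.

\bibitem[GS16]{gs} B. Green and T. Sanders, \emph{Monochromatic sums and products}, Discrete Anal. (2016), Paper No. 5.

\bibitem[Hin79]{hindman} N. Hindman, \emph{Partitions and sums and products of integers}, Trans. Amer. Math. Soc. \textbf{247} (1979), 227--245.

\bibitem[HS12]{hs} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, 2nd ed., de Gruyter, Berlin, 2012.

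\bibitem[Hun23]{hunter} Z. Hunter, \emph{On a method of Alweiss}, arXiv:2308.10749.

\bibitem[Kov23]{kovac} V. Kova\v{c}, \emph{Coloring and density theorems for configurations of a given volume}, arXiv:2309.09973.

\bibitem[Mor17]{moreira} J. Moreira, \emph{Monochromatic sums and products in $\N$}, Ann. of Math. \textbf{185} (2017), 1069--1090.

\bibitem[Ope26]{openai} OpenAI, \emph{Monochromatic finite sums and products in the positive integers}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[RT26]{rt} F. K. Richter and K. Tsinas, \emph{Density regularity of $\{x,x+y,xy\}$ in the integers}, arXiv:2609.30410.

\bibitem[Wal00]{walters} M. Walters, \emph{Combinatorial proofs of the polynomial van der Waerden theorem and the polynomial Hales--Jewett theorem}, J. London Math. Soc. \textbf{61} (2000), 1--12.

\bibitem[Xia22]{xiao} R. Xiao, \emph{Monochromatic quotients, products and polynomial sums in the rationals}, arXiv:2212.09244.

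\end{thebibliography}

\end{document}
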